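\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{\operatorname{\mathsf{RHom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\fd}{\operatorname{\mathsf{fd}}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CII}{\mathbf{C}^{\mathrm{II}}}
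\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Hochschild cohomology and Koszul duality over a base algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Keller, an augmented dg algebra and its Koszul--Moore dual
coalgebra have quasi-isomorphic Hochschild $B_\infty$-algebras. We extend this
to curved duality over a noncommutative base algebra and, when the ground field
is perfect, to curved coalgebras which need not be conilpotent. As a consequence,
we answer Keller's question on Lie algebroids for all base algebras essentially
of finite type, singular or not, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Here is a natural guess:
\begin{quote}
The enveloping algebra of a Lie algebroid has the same Hochschild cohomology
as its Chevalley--Eilenberg algebra.
\end{quote}
The vector fields on the punctured line over a field $k$ of characteristic $0$
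refute it. Their enveloping algebra is the algebra of differential operators,
whose center is $k$. Their Chevalley--Eilenberg algebra is the de Rham algebra
of $k[y,y^{-1}]$. It is quasi-isomorphic to the exterior algebra on $dy/y$, so
its zeroth Hochschild cohomology is a power series ring.

For a Lie algebra, one repairs the guess by passing to the Chevalley--Eilenberg
\emph{coalgebra}. This is an instance of the main theorem of Keller's note
\cite{Keller19}: if an augmented dg algebra and a conilpotent dg coalgebra are
Koszul--Moore dual, their Hochschild complexes are isomorphic in the homotopy
category of $B_\infty$-algebras. The note ends by asking for an extension to Lie
algebroids. For a Lie algebroid $\fg$ over $R$, the Chevalley--Eilenberg
differential is not $R$-linear, so one cannot dualize it over $R$ to get a dg
coalgebra. What one can do is keep the algebra $B=\Lambda_R(\fg^\vee)$ and
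totalize its Hochschild complex using direct sums. We will see that this gives an
isomorphism
\[
\bigoplus_{n\geq 0}\Hom_k((\Sigma B)^{\ten n},B)\;\simeq\;
\prod_{n\geq 0}\Hom_k((\Sigma U\fg)^{\ten n},U\fg)
\]
in the homotopy category of $B_\infty$-algebras whenever $R$ is essentially of
finite type over $k$ and $\fg$ is finitely generated projective.

Our main result, Theorem~\ref{thm:main}, has three parts. In the first, we replace
the target $k$ of the augmentation in Keller's theorem by a smooth, possibly
noncommutative, algebra $R$. We allow curvature and do not ask that the
differential be $R$-linear. In the second, we allow $R$ to be singular provided
that the duality is of Koszul type. This covers Lie algebroids and their twisted
enveloping algebras. In the third, we treat all curved coalgebras over a perfect
field, with no co-augmentation or conilpotency. Examples~\ref{ex:smooth} and
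\ref{ex:infinite} show that the hypotheses on $R$ and $k$ cannot be omitted.

After a reminder in section~\ref{s:reminder}, we construct in
section~\ref{s:comparison} a comparison morphism of $B_\infty$-algebras, which
exists without any hypothesis. Its cone makes sense with coefficients in any
bimodule, and we prove that it is acyclic by filtering the diagonal bimodule.
Earlier work, notably \cite{Keller03}, \cite{PP12}, \cite{LiaoSeol} and
\cite{GHLR}, is discussed in Remark~\ref{rem:history}.

\section{Reminder on curved algebras and complexes of the second kind}
\label{s:reminder}

We use the framework of Positselski \cite{Pos11} and Polishchuk--Positselski
\cite{PP12}. We add linear topologies in order to treat algebras and coalgebras
together. Throughout, $k$ is a field, gradings are by $\mathbb{Z}$, the shift is
denoted by $\Sigma$, and signs $\pm$ are given by the Koszul rule.

A \emph{space} is a graded vector space $V$ with a filter of graded subspaces $U$,
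called open, such that $V=\varprojlim V/U$ in graded vector spaces. It is
\emph{discrete} if $0$ is open and \emph{pseudocompact} if each $V/U$ has finite
total dimension. We call it \emph{moderate} if it is pseudocompact or has a
countable basis of open subspaces. We write $\Hom(V,W)$ for the graded vector
space spanned by the homogeneous continuous maps and put
\[
V\ten W=\varprojlim\, (V/U)\ten_k (W/U').
\]
This tensor product commutes with products. If $W$ is discrete, then
$\Hom(?,W)$ takes products to direct sums.

A \emph{cdg algebra} is an algebra $B$ in the monoidal category of spaces, with a
continuous derivation $d$ of degree $1$ and an element $h\in B^2$ such that
$d^2=[h,?]$ and $dh=0$. A \emph{module} is a right module in this monoidal category
with a compatible continuous derivation such that $d^2m=-mh$. For left modules we
require $d^2m=hm$, and for bimodules $d^2m=hm-mh$. Modules form a dg category with
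morphism complexes $\Hom_B(M,N)$. We say \emph{graded module} when there is no
differential. Relative tensor products are cokernels in the category of spaces.
An \emph{ordinary algebra} is a discrete algebra concentrated in degree $0$.

A \emph{split filtration} of a (bi)module $L$ is a chain of sub(bi)modules
$L=L_0\supset L_1\supset\cdots$ for which there is an isomorphism of spaces
$L\cong\prod_{n\geq0}V_n$ taking $L_n$ to $\prod_{m\geq n}V_m$. Its \emph{layers} are
the $L_n/L_{n+1}$. A class of (bi)modules is \emph{closed} if it contains the
contractible ones, is stable under shifts, direct factors and products, and
contains each $L$ having a split filtration with layers in the class.

\begin{lemma}\label{lem:devissage}
\begin{itemize}
\item[a)] A moderate (bi)module $L$ has a split filtration whose layers are products
of discrete (bi)modules. If $L$ is pseudocompact, these can be chosen
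finite-dimensional.
\item[b)] Let $F$ be a dg functor from (bi)modules to complexes. Suppose that, as a
graded vector space and naturally in $L$, the complex $F(L)$ is a product of direct
factors of functors $\Hom(V,V'\ten L)$. Then the $L$ such that $F(L)$ is acyclic
form a closed class.
\end{itemize}
\end{lemma}

\begin{proof}
a) By continuity of the action, each open subspace contains an open graded
sub(bi)module $U$, and $U\cap d^{-1}U$ is an open sub(bi)module stable under $d$.
If $L$ has a countable basis, we take a descending basis of such $L_n$. If $L$ is
pseudocompact, its continuous dual is the union of its finite-dimensional
subobjects $(L/U)^*$. So the socle filtration of the dual is exhaustive and its
layers are sums of finite-dimensional objects. We take the dual filtration.

b) The functor $F$ commutes with products. For a split filtration, $F(L)$ is the
limit of the $F(L/L_n)$, and the transition maps are surjective with kernels
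$F(L_n/L_{n+1})$. The limit of a tower of surjections between acyclic complexes is
acyclic.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $Z$ be a complex of vector spaces with differential $\partial+d'$, and let
$Z_n$, $n\geq n_0$, be graded vector spaces. Assume one of the following.
\begin{itemize}
\item[a)] $Z=\prod Z_n$, the map $\partial$ is the product of maps $Z_n\to Z_{n-1}$,
and $d'$ preserves each $\prod_{m\geq n}Z_m$.
\item[b)] $Z=\bigoplus Z_n$, the map $\partial$ is the sum of maps $Z_n\to Z_{n+1}$,
and $d'$ preserves each $\bigoplus_{m\leq n}Z_m$.
\end{itemize}
Then $\partial^2=0$, and $H^i(Z,\partial)=0$ implies $H^i(Z)=0$.
\end{lemma}

\begin{proof}
The map $\partial^2$ is the leading term of $(\partial+d')^2$. The lowest component
of a cycle in case a), and its highest component in case b), is killed by
$\partial$. So it can be removed by subtracting a boundary. The iteration of this
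step converges in case a) and stops in case b).
\end{proof}

A module is \emph{projective} if its underlying graded module is a direct factor of
some $V\ten B$. A \emph{resolution} of $M$ is a closed morphism $\eps:X\to M$ of
degree $0$ such that $X$ is projective and $\Hom_B(Y,\eps)$ is a quasi-isomorphism
for all projective $Y$. By the Yoneda lemma, resolutions are unique up to homotopy
equivalence.

\begin{lemma}\label{lem:resolution}
Let $\eps:X\to M$ be a closed morphism of degree $0$, where $X=\prod_{n\geq0}X_n$ is
a product of projective graded modules and $\eps$ factors through $X_0$. Suppose
that $d_X=\partial+d'$, where $\partial$ is given by $B$-linear maps
$X_n\to X_{n-1}$ and $d'$ preserves each $\prod_{m\geq n}X_m$. If
$\cdots\to X_1\to X_0\to M\to0$ is contractible as a complex of spaces, then $\eps$
is a resolution.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:leading} a) to the cone of $\Hom_B(Y,\eps)$.
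\end{proof}

Put $T=\prod_{n\geq0}(\Sigma B)^{\ten n}$. Both the deconcatenation
$\Delta:T\to T\ten T$ and the concatenation $T\ten T\to T$ are continuous. The
completed bar resolution $B\ten T\ten B$ is a bimodule. Its differential has three
parts: one multiplies adjacent factors and lowers $n$ by one, one applies $d$, and
one inserts $h$ and raises $n$ by one. By Lemma~\ref{lem:resolution}, the module
\[
\bp M=M\ten_B(B\ten T\ten B)=M\ten T\ten B
\]
is a resolution of $M$. We put
\[
\ch(M,N)=\Hom_B(\bp M,N)=\Hom(M\ten T,N).
\]
If $\eps:X\to M$ is a resolution, then $\bp X\to X$ and $\bp X\to\bp M$ are homotopy
equivalences. So we have quasi-isomorphisms
\begin{equation}\label{eq:H}
\Hom_B(X,N)\longrightarrow\ch(X,N)\xleftarrow{\ \eps^*\ }\ch(M,N).
\end{equation}
The composition $\psi\circ(\phi\ten1)\circ(1\ten\Delta)$ makes $\ch$ into a dg
category. The formula $\phi\mapsto(\phi\ten1\ten1)(1\ten\Delta\ten1)$ makes $\bp$
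into a dg functor from $\ch$ to projective modules. It induces quasi-isomorphisms
on the morphism complexes, being a section of
$\Hom_B(\bp M,\bp N)\to\Hom_B(\bp M,N)$.

For a small dg category $\ca$ without topology, we write $\CC(\ca,?)$ for the usual
Hochschild cochain complex, formed with products, and $\CC(\ca)=\CC(\ca,\ca)$. The
functor $\CC(\ca,?)$ preserves quasi-isomorphisms of bimodules. The complex
$\CC(\ca)$ carries the brace operations $g\{g_1,\ldots,g_r\}$, which insert the $g_i$,
in this order, among the arguments of $g$. Together with the cochain $m$ encoding
the differential and the composition, they determine its $B_\infty$-structure
\cite{GJ}: the differential is $[m,?]$ and the product is $\pm m\{?,?\}$. The same
holds for a curved category, where $m$ also has the curvature as its component of
length zero \cite[2.3]{Lowen}. Thus a graded subspace which contains $m$ and is
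stable under the braces is a $B_\infty$-subalgebra.

The \emph{Hochschild complex of the second kind} of $B$ with coefficients in a
bimodule $L$ is
\[
\CII(B,L)=\Hom_{B\text{-}B}(B\ten T\ten B,L)=\Hom(T,L).
\]
For discrete $L$, it equals $\bigoplus_n\Hom((\Sigma B)^{\ten n},L)$. For discrete
modules $M$ and $N$, we have $\CII(B,\Hom_k(M,N))=\ch(M,N)$, where $\Hom_k(M,N)$ is
taken to be discrete. Given $f_1,\ldots,f_r$ in $\CII(B)=\CII(B,B)$, let
\[
\langle f_1,\ldots,f_r\rangle:T\to T
\]
be the continuous map obtained by deconcatenating into $2r+1$ factors, applying
$1\ten f_1\ten1\ten\cdots\ten f_r\ten1$ with values suspended, and concatenating.
Then $f\{f_1,\ldots,f_r\}=\pm f\circ\langle f_1,\ldots,f_r\rangle$. So $\CII(B)$ is a
$B_\infty$-subalgebra of $\CC(B)$.

For example, let $C$ be a cdg coalgebra and $B$ the pseudocompact algebra
$\Hom_k(C^{op},k)$. Then
\[
\CII(B)=\Hom_k\Bigl(C,\bigoplus_{n\geq0}(\Sigma^{-1}C)^{\ten n}\Bigr)
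\]
is the Hochschild complex of $C$, which computes the self-extensions of $C$ in the
coderived category of bicomodules. This identification fixes our left-right
convention for its $B_\infty$-structure. The finite-dimensional $B$-modules are the
finite-dimensional right $C$-comodules. Let $\fd(C)$ be the full subcategory of $\ch$
which they form. Its morphism complexes consist of the comodule maps from $M$ to the
cobar resolution of $N$. So $\fd(C)$ is a dg enhancement of the subcategory of
finite-dimensional comodules in the coderived category of $C$. These comodules are
compact generators of that category \cite[5.5]{Pos11}.

\section{The comparison morphism}
\label{s:comparison}

Fix a cdg algebra $B$, a small dg category $\ca$, and a dg functor from $\ca$ to
projective $B$-modules which induces quasi-isomorphisms on the morphism complexes.
We denote an object of $\ca$ and its image by the same letter. Each $B$-bimodule $L$
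gives an $\ca$-bimodule
\[
\ch_L(X,Y)=\ch(X,Y\ten_BL).
\]
A bimodule map $f:B\ten T\ten B\to L$ yields maps $1_X\ten f:\bp X\to X\ten_BL$. They
are natural in $X$. Viewing them as a cochain of length zero, we therefore get a
morphism of complexes
\[
\theta_L:\CII(B,L)\to\CC(\ca,\ch_L).
\]
We call $L$ \emph{good} if $\theta_L$ is a quasi-isomorphism. If $Y$ is a graded
direct factor of $V\ten B$, then $Y\ten_BL$ is one of $V\ten L$. So
Lemma~\ref{lem:devissage} b) applies to the cone of $\theta_L$, and
\emph{the good bimodules form a closed class}.

\begin{proposition}\label{prop:roof}
There are strict morphisms of $B_\infty$-algebras
\[
\CII(B)\longleftarrow\cg\longrightarrow\CC(\ca)
\]
such that the left one is a quasi-isomorphism. The right one is a quasi-isomorphism
if and only if the bimodule $B$ is good.
\end{proposition}

\begin{proof}
Let $\ct$ be the curved category obtained from $\ca$ by adjoining an object $*$ with
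\[
\ct(*,*)=B,\qquad\ct(*,X)=X,\qquad\ct(X,*)=0.
\]
The curvature is $h$ at $*$ and zero elsewhere. As a graded vector space,
$\CC(\ct)$ is the sum of $\CC(\ca)$, $\CC(B)$ and the space of \emph{mixed} cochains
\[
\phi(a_1,\ldots,a_p,x,b_1,\ldots,b_n)\in X_0,
\]
where $p,n\geq0$, $a_i\in\ca(X_i,X_{i-1})$, $x\in X_p$ and $b_j\in B$. Call $\phi$
continuous if, for each fixed $a=(a_1,\ldots,a_p)$, it comes from a continuous map
$\phi(a):X_p\ten T\to X_0$. Let $\cg$ be the sum of $\CC(\ca)$, $\CII(B)$ and the
space of continuous mixed cochains. It contains the structure cochain $m$ of $\ct$.

Consider a brace $g\{g_1,\ldots,g_r\}$ each of whose entries lies in one of the three
summands of $\cg$. If $g$ lies in $\CC(\ca)$ or $\CII(B)$, the brace vanishes unless
all the $g_i$ lie in the same summand, and then it lies there too. If $g$ is mixed,
the brace is mixed. It vanishes unless the list of the $g_i$ consists of elements of
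$\CC(\ca)$, followed by at most one mixed cochain $\psi$, followed by elements
$f_1,\ldots,f_s$ of $\CII(B)$. Its value at a fixed $a$ is then a finite sum of maps
\[
\pm g(a')\circ(\psi(a'')\ten\langle f_1,\ldots,f_s\rangle)\circ(1\ten\Delta)
\quad\text{or}\quad
\pm g(a')\circ(1\ten\langle f_1,\ldots,f_s\rangle),
\]
and these are continuous. So $\cg$ is a $B_\infty$-subalgebra of $\CC(\ct)$, and its
projections onto $\CC(\ca)$ and $\CII(B)$ preserve $m$ and the braces.

The continuous mixed cochains form a subcomplex isomorphic to
$\Sigma^{-1}\CC(\ca,\ch_B)$. For $\alpha\in\CC(\ca)$, the mixed component of
$[m,\alpha]$ is $\pm\alpha(a_1,\ldots,a_p)x$. For $f\in\CII(B)$, that of $[m,f]$ is
$\pm xf(b_1,\ldots,b_n)$. Hence, up to a shift, the kernel of $\cg\to\CC(\ca)$ is the
cone of $\theta_B$, and the kernel of $\cg\to\CII(B)$ is the cone of the map
\[
\iota:\CC(\ca)\to\CC(\ca,\ch_B)
\]
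induced by $\ca(X,Y)\to\Hom_B(X,Y)\to\ch(X,Y)$. By \eqref{eq:H}, the map $\iota$ is a
quasi-isomorphism.
\end{proof}

We need a supply of good bimodules. Let $R$ be an ordinary algebra and $W$ a discrete
$B$-$R$-bimodule which is free of finite rank as a graded $R$-module. Then
$M=\Hom_R(W,R)$ is a discrete $R$-$B$-bimodule. Let $N$ be another one and put
\[
L=W\ten_RN=\Hom_R(M,N)\subset\Hom_k(M,N).
\]
The left actions of $R$ on $M$ and $N$ make $\ch(M,N)$ into a complex of
$R$-bimodules, and $\CII(B,L)$ is its subcomplex of $R$-central elements. Viewing
these as cochains of length zero, we get a morphism of complexes
\[
\kappa:\CII(B,L)\to\CC(R,\ch(M,N)).
\]

\begin{proposition}\label{prop:key}
Assume the following.
\begin{itemize}
\item[i)] There is a resolution $\eps:X_0\to M$ of $B$-modules with $X_0\in\ca$.
\item[ii)] For each $Y\in\ca$, the complex $J_Y=Y\ten_BW$ is moderate, and
\[
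E\ten^{\mathbf L}_R\Hom_R(J_Y,R)\to\Hom_R(J_Y,E)
\]
is a quasi-isomorphism for each discrete complex $E$ of right $R$-modules.
\end{itemize}
Then $L$ is good if and only if $\kappa$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Define dg $R$-$\ca$-bimodules, without topology, by
\[
D(Y)=\Hom_R(J_Y,R)=\Hom_B(Y,M),\qquad D'(X)=\ch(X,N).
\]
We have $Y\ten_BL=J_Y\ten_RN$. Sending $\phi$ to $u\mapsto\pm(u\ten1_N)\circ\phi$, we
obtain a morphism of $\ca$-bimodules
\[
\gamma:\ch_L(X,Y)\to\Hom_R(D(Y),D'(X))\subset\CC(R,\Hom_k(D(Y),D'(X))).
\]

\emph{First step: $\gamma$ is a quasi-isomorphism.} Fix $X$ and $Y$ and write $J=J_Y$.
Choose a semi-free resolution $Q\to D(Y)$ over $R$. The target of $\gamma$ computes
$\RHom_R(D(Y),D'(X))$. So we have to show that the induced map
\begin{equation}\label{eq:gamma}
\ch(X,J\ten_RN)\to\Hom_R(Q,\ch(X,N))
\end{equation}
is a quasi-isomorphism. Give $Q^\vee=\Hom_R(Q,R)$ the topology of pointwise
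convergence. As a graded module, it is a product of shifts of $R$. The semi-free
filtration of $Q$ gives it a split filtration whose layers are products of shifts
of $R$. Both $J$ and $Q^\vee$ are projective $R$-modules in the sense of
section~\ref{s:reminder}, and evaluation defines a continuous closed morphism
$j:J\to Q^\vee$. Consider
\[
j^*:\Hom_R(Q^\vee,E)\to\Hom_R(J,E).
\]
If $E$ is discrete, the source is $E\ten_RQ$, so $j^*$ is a quasi-isomorphism by ii).
By Lemma~\ref{lem:devissage}, it is then a quasi-isomorphism for $E=J$ and for
$E=Q^\vee$. By the Yoneda lemma, $j$ is a homotopy equivalence. Now $Q^\vee\ten_RN$
is $\Hom_R(Q,N)$ with the topology of pointwise convergence, and $\ch(X,?)$ commutes
with products. Therefore \eqref{eq:gamma} identifies with the homotopy equivalence
$\ch(X,j\ten_RN)$.

\emph{Second step.} Sending $\phi$ to $u\mapsto\phi\circ u$, we obtain a morphism of
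complexes of $R$-bimodules
\[
\lambda:\ch(M,N)\to\Hom_\ca(D,D')\subset\CC(\ca,\Hom_k(D,D')).
\]
Its target computes $\RHom_\ca(D,D')$. By i), the element $\eps\in D(X_0)$ defines a
quasi-isomorphism $\ca(?,X_0)\to D$. So evaluating the component of length zero at
$\eps$ is a quasi-isomorphism from the target of $\lambda$ to $D'(X_0)$. Its
composition with $\lambda$ is the map $\eps^*$ of \eqref{eq:H}. Hence $\lambda$ is a
quasi-isomorphism.

\emph{Third step.} Consider the two compositions
\begin{gather*}
\CII(B,L)\xrightarrow{\theta_L}\CC(\ca,\ch_L)
\xrightarrow{\gamma_*}\CC(\ca,\CC(R,\Hom_k(D,D'))),\\
\CII(B,L)\xrightarrow{\kappa}\CC(R,\ch(M,N))
\xrightarrow{\lambda_*}\CC(R,\CC(\ca,\Hom_k(D,D'))).
\end{gather*}
Their targets are identified by exchanging the arguments in $\ca$ with those in $R$.
Both send $f:T\to\Hom_R(M,N)$ to the cochain of length zero in $\ca$ and in $R$ which
takes $u\in D(X)$ to the map $x\ten t\mapsto\pm f(t)(u(x))$. So they coincide. Since
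$\gamma_*$ and $\lambda_*$ are quasi-isomorphisms, the proposition follows.
\end{proof}

\section{Koszul--Moore duality over a base}

Let $B$ be a moderate cdg algebra and $R$ an ordinary algebra. An \emph{augmentation}
is a continuous surjective morphism of graded algebras $\pi:B\to R$ such that
$\pi d=0$ and the kernel $\fm$ is nilpotent modulo each open ideal. It makes $R$ into
a $B$-module. We do not require that $\pi$ have a section. A \emph{Koszul--Moore dual
of $B$ over $R$} is a dg algebra $A$ with a quasi-isomorphism of dg algebras
$A\to\End_B(X)$, where $X$ is a moderate resolution of $R$. One always exists, namely
$A=\ch(R,R)$ with $X=\bp R$.

We say that $\pi$ is \emph{pseudo-coherent} if there is a complex of graded
$B$-modules
\[
\cdots\to G_1\to G_0\to R\to0,
\]
contractible as a complex of spaces, in which each $G_n$ is a direct factor of a
product of shifts of $B$. This holds in each of the following cases.
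\begin{itemize}
\item[--] $B$ is pseudocompact. Use the bar resolution.
\item[--] $B$ is discrete and graded right noetherian. Use free modules of finite
rank.
\item[--] $B$ lies in degrees $\geq0$ with the topology given by the $B^{\geq n}$, the
algebra $R=B^0$ is right noetherian, and each $B^n$ is a finitely generated right
$R$-module. Use free modules in degrees $\geq0$ with finitely many generators in
each degree, and note that homogeneous maps between them are continuous.
\end{itemize}
The last case includes the Chevalley--Eilenberg algebras of $L_\infty$-algebroids
over noetherian $R$ which are concentrated in degrees $\leq0$ and have finitely
generated projective components.

We next define the relative analogue of a Koszul algebra with its twisting cochain.
Let $A$ be an ordinary algebra with an exhaustive multiplicative filtration
$R=F_0A\subset F_1A\subset\cdots$ such that each $\gr_nA$ is a finitely generated
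projective left $R$-module. Let $B$ be a cdg algebra in degrees $\geq0$ with $B^0=R$
and with the topology given by the $B^{\geq n}$. Suppose that $K=B\ten_RA$ is endowed
with a differential making it into a $B$-$A$-bimodule and such that
\[
d(1\ten1)=\sum b_i\ten a_i\in B^1\ten_RF_1A.
\]
The dual $X=\Hom_B(K,B)=\Hom_R(A,B)$ is an $A$-$B$-bimodule with differential
\[
(dx)(a)=d(x(a))-\sum b_i\,x(a_ia).
\]
A left $R$-linear splitting of the filtration identifies $X$ with the product of the
graded modules $X_n=\Hom_R(\gr_nA,B)$, each of which is a direct factor of some
$B^r$. We give $X$ the product topology. The second term of the differential induces
$B$-linear maps $\partial:X_n\to X_{n-1}$, and $d-\partial$ preserves each
$\prod_{m\geq n}X_m$. We call $(A,B)$ a \emph{Koszul pair over $R$} if
\begin{equation}\label{eq:koszul}
\cdots\to X_2\to X_1\to X_0=B\to R\to0
\end{equation}
is exact. This definition abstracts Positselski's relative nonhomogeneous Koszul
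duality \cite{Pos19}, which constructs $B$ and $K$ when $\gr A$ is Koszul over $R$.

For a Koszul pair, a homogeneous $k$-linear contraction of \eqref{eq:koszul} is
automatically continuous. So $X$ is a resolution of $R$ by
Lemma~\ref{lem:resolution}. We have $X\ten_BR=\varprojlim\Hom_R(F_nA,R)$, concentrated
in degree $0$. Hence
\begin{equation}\label{eq:EA}
\Hom_B(X,E)=\varinjlim E\ten_RF_nA=E\ten_RA
\end{equation}
for each discrete complex $E$ of right $R$-modules. The composition
$A\to\End_B(X)\to\Hom_B(X,R)=A$ is the identity. Thus $A$ is a Koszul--Moore dual of
$B$ over $R$.

An ordinary algebra $R$ is \emph{of type $FP_\infty$} if the bimodule $R$ has a
resolution by finitely generated projective bimodules. It is \emph{smooth} if this
resolution can be chosen bounded. A commutative algebra essentially of finite type
is of type $FP_\infty$, because $R\ten R$ is noetherian.

\begin{theorem}\label{thm:main}
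We have the following isomorphisms in the homotopy category of $B_\infty$-algebras,
and hence isomorphisms of Gerstenhaber algebras in cohomology.
\begin{itemize}
\item[a)] Let $B$ be a moderate cdg algebra with a pseudo-coherent augmentation onto a
smooth algebra $R$, and let $A$ be a Koszul--Moore dual of $B$ over $R$. Then
$\CII(B)\simeq\CC(A)$.
\item[b)] Let $(A,B)$ be a Koszul pair over an algebra $R$ of type $FP_\infty$. Then
$\CII(B)\simeq\CC(A)$.
\item[c)] Let $k$ be perfect, let $C$ be any cdg coalgebra and let
$B=\Hom_k(C^{op},k)$. Then $\CII(B)\simeq\CC(\fd(C))$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:history}
The main theorem of \cite{Keller19} is the case of a) where $R=k$, $h=0$ and $B$ is
pseudocompact; see Example~\ref{ex:keller}. Keller deduces it from the work of
Lowen--Van den Bergh \cite{LVdB}, which we do not use. Isomorphisms of Gerstenhaber
algebras under connectedness or finiteness assumptions are due to
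F\'elix--Menichi--Thomas \cite{FMT}, Briggs--G\'elinas \cite{BG}, Herscovich
\cite{Herscovich} and Han--Liu--Wang \cite{HLW}. Negron \cite{Negron} treats the cup
product using twisting cochains, also in the presence of curvature.

Guan--Holstein--Lazarev--Rasmussen \cite{GHLR} prove the invariance of Hochschild
cohomology under nonconilpotent curved Koszul duality over a perfect field. Their
quasi-isomorphisms are quasi-isomorphisms of dg algebras. What c) adds is the
compatibility with the bracket and the full $B_\infty$-structure of the Hochschild
complex of $C$.

Over a base, the derived equivalences are due to Positselski \cite{Pos19}. Lindell
\cite{Lindell} compares the $B_\infty$-algebras of a coring and of its dual ring. His
cochains are relative to the base, whereas ours are taken over $k$. The Hochschild
cohomology of the enveloping algebra of a Lie algebroid has been studied by
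Kordon--Lambre \cite{KL} through a spectral sequence and by Kosmeijer--Posthuma
\cite{KP} through Poisson cohomology. We know of no earlier comparison of its
$B_\infty$-structure with that of the Chevalley--Eilenberg algebra.

Several of our tools are borrowed. The triangular category in
Proposition~\ref{prop:roof} is Keller's \cite{Keller03}. It was applied to Koszul
duality there and by Shoikhet \cite{Shoikhet}. Liao--Seol \cite{LiaoSeol} used it with
direct sum totalizations for finite-dimensional Lie algebras, which is the case
$R=k$, $\omega=0$ of Example~\ref{ex:algebroid}. Comparing the two kinds of Hochschild
cohomology by building the diagonal from simpler bimodules is an idea of
Polishchuk--Positselski \cite{PP12}. The ideal $\fr\cap d^{-1}\fr$ in the proof of c)
is Orlov's \cite{Orlov}, and the structure of the quotient in the curved case was
described by Booth--Lazarev \cite{BL}. We reprove what we need of it.
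\end{remark}

\begin{proof}
In a) and b), let $\ca$ be the dg algebra $A$, its unique object being sent to $X$.
In c), let $\ca$ be a skeleton of $\fd(C)$ with the functor $\bp$. By
Proposition~\ref{prop:roof}, we have to show that the bimodule $B$ is good.

\smallskip
a) A discrete bimodule $L$ is killed on both sides by a power of $\fm$. So it has the
finite filtration $\sum_{i+j=n}\fm^iL\fm^j$, whose layers are complexes of
$R$-bimodules. By Lemma~\ref{lem:devissage}, it suffices to show that each discrete
complex of $R$-bimodules $L$ is good. We use Proposition~\ref{prop:key} with $W=M=R$
and $N=L$. Condition i) holds by definition, and $X\ten_BR$ is moderate because $X$
is.

Since $X$ is homotopy equivalent to $\bp R$, the rest of ii) says that
\begin{equation}\label{eq:compact}
E\ten_RQ\to\ch(R,E)
\end{equation}
is a quasi-isomorphism for all discrete $E$, where $Q$ is a semi-free resolution of
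the complex of left $R$-modules $\ch(R,R)$. This is clear for $E=R$. For discrete
complexes $E_i$, consider the map
\[
\bigoplus\ch(R,E_i)\to\ch\Bigl(R,\bigoplus E_i\Bigr).
\]
Both sides are direct sums over the tensor length. Let $\partial$ be the part of the
differential which raises the length. It comes from the bar resolution of the graded
module $R$, which is homotopy equivalent to $G_\bullet$. Each $\Hom_B(G_n,?)$ commutes
with direct sums of discrete $R$-modules. So our map is a quasi-isomorphism for
$\partial$. By Lemma~\ref{lem:leading} b), applied to its cone, it is a
quasi-isomorphism.

Hence \eqref{eq:compact} is a quasi-isomorphism if $E$ has projective components and
zero differential. Both sides are exact in $E$, and the smooth algebra $R$ has finite
global dimension. So the same holds for each $E$ with zero differential. An arbitrary
$E$ is an extension of two such complexes, namely its cycles and the quotient by
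them. This proves ii).

It remains to show that $\kappa$ is a quasi-isomorphism. Let $P\to R$ be a resolution
by finitely generated projective bimodules. We may replace $\CC(R,?)$ by
$\Hom_{R\text{-}R}(P,?)$. Since $P_p$ is finitely generated projective, we have
\[
\Hom_{R\text{-}R}(P_p,\ch(R,L))=\CII(B,I^p),\qquad
I^p=\Hom_{R\text{-}R}(P_p,\Hom_k(R,L)).
\]
The $B$-bimodule $I^p$ is the discrete complex of $R$-bimodules formed by the left
$R$-linear maps $P_p\to L$. As $P\to R$ is a homotopy equivalence of left
$R$-modules, the sequence $0\to L\to I^0\to I^1\to\cdots$ is exact. So the cone of
$\kappa$ is quasi-isomorphic to the product totalization of the exact sequence
\begin{equation}\label{eq:tot}
0\to\CII(B,L)\to\CII(B,I^0)\to\CII(B,I^1)\to\cdots.
\end{equation}
If $R$ is smooth, we can take $P$ bounded, and the totalization is acyclic.

\smallskip
b) The $B^{\geq n}$ form a split filtration of $B$ whose layers are shifts of
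$R$-bimodules. So it suffices to show that each $R$-bimodule $L$ in degree $0$ is
good. We use Proposition~\ref{prop:key} as before. Condition ii) now follows from
\eqref{eq:EA}, since $A$ is a projective left $R$-module. The description of the cone
of $\kappa$ by \eqref{eq:tot} remains valid, but $P$ may be unbounded. We claim that,
for each $R$-bimodule $L'$ in degree $0$,
\begin{equation}\label{eq:vanishing}
H^i\CII(B,L')=0\quad\text{for all }i<0.
\end{equation}
Let $\Gamma^n(L')$ be the cohomology of $\CII(B,L')$ in tensor length $n$ for the
length-raising differential $\partial$. It is graded by the total degree. By
Lemma~\ref{lem:leading} b), it suffices to show that it vanishes in negative degrees.
Put $I=\Hom_k(R,L')$, so that $\CII(B,I)=\ch(R,L')$. We can compute $\Gamma^n(I)$ using
\eqref{eq:koszul} in place of the graded bar resolution of $R$. This respects the
total degree, because $\partial$ has degree $1$ in both resolutions. Since
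$\Hom_B(X_n,L')=L'\ten_R\gr_nA$ lies in degree $0$, so does $\Gamma^n(I)$. The map
$l\mapsto(r\mapsto rl)$ embeds the bimodule $L'$ into $I$, and we get exact sequences
\[
\Gamma^{n-1}(I/L')\to\Gamma^n(L')\to\Gamma^n(I)
\]
in which the first map raises the total degree by $1$. As $\Gamma^{-1}=0$, the claim
follows by induction on $n$, simultaneously for all $L'$.

Let $Z$ be the product totalization of \eqref{eq:tot}, with $I^p$ in column $p$, and
let $q\geq1$. The finite exact sequence
\[
0\to L\to I^0\to\cdots\to I^{q-1}\to\ker(I^q\to I^{q+1})\to0
\]
gives an acyclic subcomplex of $Z$. The quotient has columns of the form
$\CII(B,L')$, placed in positions $p\geq q$. It is the limit of the tower of its
quotients with finitely many columns. By \eqref{eq:vanishing}, these have no
cohomology in degrees $<q$, and by the Milnor sequence neither has their limit. So
$H^iZ=0$ for $i<q$. Since $q$ is arbitrary, $Z$ is acyclic.

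\smallskip
c) Let $W$ be a left and $N$ a right module, both finite-dimensional. We apply
Proposition~\ref{prop:key} with $R=k$. Condition i) is clear, condition ii) holds
because each $J_Y$ is pseudocompact, and $\kappa$ is a quasi-isomorphism because
$R=k$. So $W\ten N$ is good. By Lemma~\ref{lem:devissage}, it suffices to deduce that
each finite-dimensional bimodule $L$ is good.

Such an $L$ is a bimodule over a finite-dimensional cdg quotient $B'$ of $B$. The
radical $\fr$ of $B'$ is a graded ideal, and $\fr\cap d^{-1}\fr$ is a nilpotent ideal
stable under $d$. Filtering $L$ as in a), we may assume that it is a bimodule over
$S=B'/(\fr\cap d^{-1}\fr)$. Let $\fn$ be the radical of $S$. Then $d$ induces an
injective map $\bar d:\fn\to S/\fn$ with
\[
\bar d(ys)=\bar d(y)s,\qquad\bar d(sy)=(-1)^{|s|}s\,\bar d(y).
\]
Its image is an ideal of the semisimple algebra $S/\fn$. So it is generated by a
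central idempotent $e$, which has degree $0$. Let $x\in\fn$ be the element of degree
$-1$ with $\bar dx=e$. By the injectivity of $\bar d$, we have $xs=(-1)^{|s|}sx$ for
all $s$. Hence $z=dx$ is central and $dz=[h,x]=0$. By injectivity again, $zy=y$ for
all $y\in\fn$. The Fitting decomposition for $z$ is a decomposition of cdg algebras
$S=S'\times S''$, where $z$ is nilpotent on $S'$ and invertible on $S''$. Since
$\fn\subset S''$, the algebra $S'$ is semisimple.

The bimodule $L$ splits accordingly into four summands. If $S''$ acts unitally on one
side of a summand, then multiplication by $z^{-1}x$ on that side, with the Koszul
sign, contracts this summand. So we may assume that $S=S'$.

As $k$ is perfect, $S$ is then separable. So there is an element $\sum e_i\ten e_i'$ of
$S\ten S$ with $\sum e_ie_i'=1$ and $\sum se_i\ten e_i'=\sum e_i\ten e_i's$ for all $s$.
We may take it of degree $0$. Applying $d\ten1$ to the second identity and
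multiplying, we find that $d=[\xi,?]$, where $\xi=\sum d(e_i)e_i'$. The element
$h-\xi^2$ is central of degree $2$, hence nilpotent, hence zero. Let $W$ be the left
module $S$ with $d_Ww=\xi w$. Let $N$ be the right module $L$ with
$d_Nl=d_Ll-\xi l$. We have
\[
d_N^2l=-lh\quad\text{and}\quad d_N(sl)=(-1)^{|s|}s\,d_Nl.
\]
It follows that the multiplication $W\ten N\to L$ and its section
$l\mapsto\sum e_i\ten e_i'l$ are closed morphisms of bimodules. So $L$ is a direct
factor of a good bimodule.
\end{proof}

\begin{example}\label{ex:keller}
Let $\tau:C\to A$ be an acyclic twisting cochain as in \cite{Keller19}. Thus $C$ is a
conilpotent dg coalgebra and $\tau$ induces a quasi-isomorphism from the cobar
construction $\Omega C$ to $A$. Then $B=\Hom_k(C^{op},k)$ is pseudocompact and augmented
over $k$. Let $X$ be the $k$-dual of $K=C\ten_\tau A$. If $A=\Omega C$, then $X$ is the
normalized bar resolution of $k$, which is a resolution by
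Lemma~\ref{lem:resolution}. In general, $C\ten_\tau\Omega C\to K$ is a homotopy
equivalence of comodules, by conilpotency and the perturbation lemma. So $X$ is still
a resolution. Since $\Hom_B(X,k)=A$, the algebra $A$ is a Koszul--Moore dual of $B$
and part a) applies.

In cohomology, our isomorphism is $\iota^{-1}\theta_B$. Let us check that it is the one
of \cite{Keller19}, which is induced by the functor $A\ten_\tau?\ten_\tau A$. Let $I$ be
the cobar resolution of the bicomodule $C$ and $P$ the bar resolution of the bimodule
$A$. Then $\CC(A,\ch_B)$ is the complex of $C$-colinear and $A$-linear maps
$K\ten_AP\to I\ten_\tau A$. The functor $A\ten_\tau?$ takes the source and the target to
bimodules canonically isomorphic to $A$ in the derived category. This gives a map
$\rho:H^*\CC(A,\ch_B)\to HH^*(A)$. Now $\iota$ sends $\alpha:P\to A$ to $1_K\ten\alpha$
followed by $K\to I\ten_\tau A$, so $\rho\iota$ is the identity. Likewise, $\theta_B$
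sends $f:C\to I$ to $K\ten_AP\to K$ followed by $f\ten1_A$, so $\rho\theta_B$ is
Keller's map.
\end{example}

\begin{example}\label{ex:smooth}
In a), smoothness cannot be weakened to type $FP_\infty$, and c) fails over every
imperfect field. Let $R=k[y]/(f)$, where $f=y^2$, or where $f=y^p-a$ is irreducible and
$p$ is the characteristic. Then $HH^{2n}(R)=R/(f')\neq0$ for all $n\geq1$. Let
$B=R[x]/(x^2)$ with $x$ in degree $3$ and $d=h=0$. As $B$ is finite-dimensional,
$\CII(B)$ has countable dimension. The module $R$ has the resolution
$\prod_{n\geq0}g_nB$ with $|g_n|=2n$ and $dg_n=g_{n-1}x$. So $A=R[t]$ is a Koszul--Moore
dual, where $t$ has degree $-2$ and sends $g_n$ to $g_{n-1}$. Since $t$ is central,
$HH^0(A)$ has the direct factor
\[
HH^0(R,R[t])=\prod_{n\geq0}HH^{2n}(R),
\]
whose dimension is uncountable. For $f=y^p-a$, the algebra $R$ is a field. Then each
$\bp M$ with $M$ finite-dimensional lies in the triangulated subcategory generated by
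$\bp R$. So the dg category in c) is Morita equivalent to $A$ and has the same
Hochschild cohomology.
\end{example}

\begin{example}\label{ex:infinite}
In b), the hypothesis on $R$ cannot be dropped. Let $R=k[y_1,y_2,\ldots]$, $A=R[t]$ and
$B=R[x]/(x^2)$, with $x$ in degree $1$ and $d=h=0$. This is a Koszul pair with
$d(1\ten1)=x\ten t$. Each derivation of $HH^0(A)=A$ is the bracket with a class in
$HH^1(A)$. On the other side, the cohomology of $\CII(B)$ is graded by the tensor
length. By the K\"unneth formula, its part of degree $0$ is $R[t]$, with $t$ of length
$1$. The bracket with a class of degree $1$ therefore raises the degree in $t$ by a
bounded amount. So no derivation with $y_i\mapsto t^i$ for all $i$ arises in this way,
and the two Gerstenhaber algebras are not isomorphic.
\end{example}

\begin{example}\label{ex:algebroid}
Let $R$ be a commutative algebra essentially of finite type over an arbitrary field
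$k$. Let $\fg$ be a Lie algebroid (Lie--Rinehart algebra) over $R$ which is finitely
generated projective as an $R$-module. Let $(\Lambda_R(\fg^\vee),d)$ be its
Chevalley--Eilenberg algebra and $\omega$ a $2$-cocycle in it. Then
$B=(\Lambda_R(\fg^\vee),d,\omega)$ is a discrete cdg algebra. The cocycle defines a Lie
algebroid $\tilde\fg=\fg\oplus Rc$ with bracket
\[
[\xi+rc,\eta+sc]=[\xi,\eta]+(\xi(s)-\eta(r)+\omega(\xi,\eta))c.
\]
The twisted enveloping algebra is $U_\omega\fg=U\tilde\fg/(c-1)$. For $\omega=0$, it is
$U\fg$.

By Rinehart's theorem \cite[Theorem~3.1]{Rinehart}, the associated graded algebra of
$U\tilde\fg$ is the symmetric algebra $S_R(\tilde\fg)$. The element $c$ is not a zero
divisor there, so $\gr U_\omega\fg=S_R(\fg)$. Left multiplication by $\fg$ is a
connection on $U_\omega\fg$. It has curvature $\omega$ and commutes with right
multiplications. So the Cartan formula makes $K=B\ten_RU_\omega\fg$ into a
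$B$-$U_\omega\fg$-bimodule, and $d(1\ten1)$ is the canonical element of
$\fg^\vee\ten_R\fg$. Up to sign, the maps $\partial$ in \eqref{eq:koszul} are the
$R$-duals of the Koszul differentials
\[
S^{n-1}_R(\fg)\ten_R\Lambda^{m+1}_R(\fg)\to S^n_R(\fg)\ten_R\Lambda^m_R(\fg).
\]
For fixed $n+m>0$, these form a bounded exact complex of projective $R$-modules, and
its dual is exact. Hence $(U_\omega\fg,B)$ is a Koszul pair, and part b) gives an
isomorphism
\[
\CII(\Lambda_R(\fg^\vee),d,\omega)\;\simeq\;\CC(U_\omega\fg)
\]
in the homotopy category of $B_\infty$-algebras. For $R=k$ and $\omega=0$, the left hand
side is the Hochschild complex of the Chevalley--Eilenberg coalgebra. So this is the
extension asked for at the end of \cite{Keller19}. For the tangent algebroid of a
smooth affine variety, it compares the de Rham algebra with the algebra of
crystalline differential operators, which are the usual ones in characteristic $0$.

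We have not treated Lie algebroids over non-affine schemes, nor those over smooth
manifolds with polydifferential cochains. It is natural to ask whether the
isomorphism extends to these two settings.
\end{example}

\end{document}
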